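\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of the Sobolev stability threshold for 3D Navier--Stokes equations with rotation near the Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Sun and Xu proved that the Couette flow on $\T\times\R\times\T$ is stable for the Navier--Stokes equations with rotation rate $|\beta|\geqslant2$, under perturbations of size $\delta\nu$ in $H^\sigma$, $\sigma>\frac92$. We derive this theorem from one differential inequality for a single Fourier mode and the contraction principle. The linearized flow loses one derivative, and viscosity recovers it at the usual parabolic cost. The nonlinear term then needs only the algebra property of Sobolev spaces. The proof works for $\sigma>\frac52$ and gives stronger estimates than the original one. With a finer product inequality it works for every $\sigma\geqslant1$.
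\end{abstract}

\tableofcontents

\section{Introduction}

\textit{1.1. Presentation of the problem.}
When the viscosity $\nu=\mathbf{Re}^{-1}$ is small, a linearly stable flow may be destroyed by very small disturbances. Following Kelvin \cite{Kelvin} and Trefethen et al.\ \cite{TTRD}, one asks for exponents $\gamma$ such that perturbations of size $\delta\nu^\gamma$ stay small for all time. We consider this question for the Navier--Stokes--Coriolis system
\begin{equation}\label{NSC}
\partial_t\mathcal V-\nu\Delta\mathcal V+\mathcal V\cdot\nabla\mathcal V+\beta e_3\times\mathcal V+\nabla\mathcal P=0,\qquad\nabla\cdot\mathcal V=0,
\end{equation}
on $\T\times\R\times\T$, where $\T=\R/\Z$. The Couette flow $(y,0,0)$ is a steady solution, with pressure $-\beta y^2/2$. The perturbation $u=\mathcal V-(y,0,0)$ solves
\begin{equation}\label{pert}
\begin{cases}
\partial_tu+y\partial_xu-\nu\Delta u+Bu+\nabla p=-u\cdot\nabla u,\\
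\nabla\cdot u=0,\qquad u(0)=u_\ini,
\end{cases}
\qquad Bu=\big((1-\beta)u^2,\ \beta u^1,\ 0\big).
\end{equation}
Superscripts on vectors denote components.

\medskip
\textit{1.2. Background.}
Without rotation, the lift-up effect amplifies $x$-independent perturbations by a factor $\nu^{-1}$. In that case Bedrossian, Germain and Masmoudi \cite{BGM} proved stability with $\gamma=\frac32$ in $H^\sigma$, $\sigma>\frac92$, and Wei and Zhang \cite{WZ} reached $\gamma=1$ in $H^2$.

For $\beta(\beta-1)>0$, rotation turns the lift-up into an oscillation. Huang, Sun and Xu \cite{HSX} used this to prove stability with $\gamma=1$ in $H^\sigma$, $\sigma>\frac92$, for $|\beta|\geqslant2$. This is the theorem that we reprove. Smaller exponents have since been obtained under stronger hypotheses on the data. Coti Zelati, Del Zotto and Widmayer \cite{CDW} reached $\gamma=\frac89$ for data in $H^\sigma\cap W^{6,1}$, $\sigma>5$, with zero average in $(x,z)$. Li, Sun, Wang, Wei and Zhang \cite{LSWWZ} reached $\gamma=\frac56$ when $(1+\partial_z)u_\ini\in H^5$. For rotation combined with stratification, see \cite{HLSWX}.

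The proofs in \cite{HSX,CDW,LSWWZ} share a scheme that goes back to \cite{BGM}. They pass to unknowns with two more derivatives than the velocity, and weight them by several multipliers depending on $\nu$. They then close a bootstrap by estimating separately the interactions between the various components and types of modes. The last two papers also need dispersive estimates. Our purpose is to show that the exponent $\gamma=1$ requires none of these steps.

\medskip
\textit{1.3. Re-formulation of the equations.}
Use the moving frame $(X,Y,Z)=(x-ty,y,z)$, and set $U(t,X,Y,Z)=u(t,x,y,z)$. The gradient becomes $\nabla_L=(\partial_X,\partial_Y^L,\partial_Z)$ with $\partial_Y^L=\partial_Y-t\partial_X$, and the Laplacian becomes $\Delta_L=\nabla_L\cdot\nabla_L$. Then \eqref{pert} is the system
\begin{equation}\label{lin}
\partial_tU-\nu\Delta_LU+BU+\nabla_LP=F,\qquad\nabla_L\cdot U=0,\qquad U(0)=u_\ini,
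\end{equation}
with $F=-U\cdot\nabla_LU$. For a frequency $\xi=(k,\eta,l)\in2\pi\Z\times\R\times2\pi\Z$, the symbol of $\nabla_L$ is $i\xi_t$, where $\xi_t=(k,\eta-kt,l)$. We put
\begin{equation}\label{weight}
r=|\xi_t|,\qquad\kappa=\sqrt{k^2+l^2},\qquad\rho=\max\Big\{1,\ \min_{0\leqslant s\leqslant t}|\xi_s|\Big\},
\end{equation}
and regard $\rho$ also as a Fourier multiplier. Given $N\geqslant0$, let $\cX$ be the Banach space of real vector fields $U(t)$, $t>0$, with $\nabla_L\cdot U=0$ and finite norm
\begin{equation}\label{norm}
\|U\|_\cX=\|\rho U\|_{L^\infty H^N}+\nu^{\frac12}\|\rho\nabla_LU\|_{L^2H^N}.
\end{equation}

\medskip
\textit{1.4. Summary of main results.}
We write $f_0$ for the average of $f$ in $x$, and $\overline f_0$ for its average in $(x,z)$. We also set $f_{\neq}=f-f_0$ and $\widetilde f_0=f_0-\overline f_0$. The first result concerns \eqref{lin} with a given force.

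\begin{thm}[\textbf{The linear stability}]\label{thmL}
Let $\nu>0$, $|\beta|\geqslant2$ and $N\geqslant0$. Let $u_\ini\in H^{N+1}$ be divergence-free, and let $F\in L^2H^N$ satisfy $\overline F_0=\partial_YG$ for some $G=G(t,Y)\in L^2H^N$. Then \eqref{lin} has a strong solution $U\in C([0,\infty);H^{N+1})$, which depends linearly on $(u_\ini,F)$, and
\begin{equation}\label{linest}
\|U\|_\cX\lesssim\|u_\ini\|_{H^{N+1}}+\nu^{-\frac12}\big(\|F\|_{L^2H^N}+\|G\|_{L^2H^N}\big).
\end{equation}
\end{thm}

The second result is the main theorem.

\begin{thm}[\textbf{The nonlinear stability threshold}]\label{thmN}
For every $\sigma>\frac52$ there is $\delta=\delta(\sigma)>0$ with the following property. Let $\nu>0$ and $|\beta|\geqslant2$, and let $u_\ini$ be divergence-free with
\[
\|u_\ini\|_{H^\sigma}=\varepsilon<\delta\nu .
\]
Then \eqref{pert} has a unique global strong solution. It belongs to $C([0,\infty);H^\sigma)$ and satisfies, with constants depending only on $\sigma$,
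\begin{align}
\|u_0\|_{L^\infty H^\sigma}+\nu^{\frac12}\|\nabla u_0\|_{L^2H^\sigma}&\lesssim\varepsilon,\label{est0}\\
\|U_{\neq}\|_{L^\infty H^{\sigma-1}}+\nu^{\frac12}\|\nabla_LU_{\neq}\|_{L^2H^{\sigma-1}}&\lesssim\varepsilon.\label{estneq}
\end{align}
\end{thm}

\begin{rem}
Theorem \ref{thmN} contains \cite[Theorem 1.2]{HSX}. That theorem assumes $\sigma>\frac92$ and $\nu<1$. It gives \eqref{est0} for $u_0^2$, the same bound with $H^{\sigma-1}$ for $u_0^1$ and $u_0^3$, and \eqref{estneq} with $H^{\sigma-2}$.
\end{rem}

\begin{rem}
The hypothesis $|\beta|\geqslant2$ enters only through the bounds $\frac23\leqslant\frac{\beta}{\beta-1}\leqslant2$. Both theorems therefore hold whenever $\beta(\beta-1)>0$, with constants depending also on $\beta$.
\end{rem}

\textit{1.5. Brief comment on the key ideas.}
Each Fourier mode of the linearized velocity has an energy which can grow only while its wave number $r$ decreases, and then at most like $r^{-2}$. Multiplying the mode by $\rho$, the smallest wave number reached so far, removes this growth. The main observation is that $\rho$ never has to be estimated on a product. Outside the $(x,z)$-average one has $1\leqslant\rho\leqslant r$. The upper bound lets the dissipation absorb the factor $\rho$ in front of the force, so no weight appears on the right of \eqref{linest}. The lower bound lets us discard $\rho$ when we estimate $U\cdot\nabla_LU$. What is left is a small-data argument in the manner of Fujita and Kato \cite{FK}.

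Several ingredients come from earlier work. The frame in Section \ref{secL} is that of Craya and Herring \cite{Craya,Herring}, which is standard in the linear theory of rotating shear flow; see \cite{SC}. The symmetrizing factor $\beta/(\beta-1)$ is taken from \cite{HSX}, as is the use of the fact that the $(x,z)$-average does not interact with itself. For $k\neq0$, the quotient $\rho/r$ is the multiplier $m$ of \cite{HSX}, adapted from \cite{BGM}, with its $\nu$-dependent cut-off removed. Related multipliers are used in \cite{Liss}, and $\min_{s\leqslant t}|\xi_s|$ appears in \cite[Lemma 3.1]{HLSWX} as a comparison function for another one. Reducing a threshold problem to space-time estimates for a forced linear system is in the spirit of \cite{WZ}.

Section \ref{secP} fixes the notation, and Sections \ref{secL} and \ref{secN} prove the two theorems. Section \ref{secC} is not needed for these proofs. It extends Theorem \ref{thmN} to $\sigma\geqslant1$ and recovers the linear decay estimates of \cite{HSX}.

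\section{Preliminaries}\label{secP}

\subsection{Notation and functional spaces}
Constants implied by $\lesssim$ depend at most on the Sobolev index. Time norms are taken over $(0,\infty)$. We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^N}=\|\jb\xi^N\widehat f\|_{L^2}$, with the Fourier transform normalized to be unitary. We use the standard inequality
\begin{equation}\label{alg}
\|fg\|_{H^N}\lesssim\|f\|_{H^N}\|g\|_{H^N}\qquad(N>\tfrac32).
\end{equation}

A \emph{strong solution} is a distributional solution in $C([0,\infty);H^1)\cap L^2_\loc([0,\infty);H^2)$ whose pressure gradient is in $L^2_\loc([0,\infty);L^2)$. The change to the moving frame is a strongly continuous group on each $H^s$, so it preserves this class and continuity in $H^s$. A square integrable field has the form $\nabla_LP$ exactly when its Fourier transform is parallel to $\xi_t$ almost everywhere.

\subsection{The multiplier}
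\begin{lem}\label{lemW}
$(1)$ We have $\max\{1,\kappa\}\leqslant\rho\leqslant\jb\xi\leqslant\sqrt2\,(1+t)\rho$. If $k=0$, then $\rho=\max\{1,|\xi|\}$.

$(2)$ If $\kappa\neq0$, then $\rho\leqslant r$ and $\dot\rho/\rho=\min\{\dot r/r,0\}$, where the dot denotes $\partial_t$.
\end{lem}

\begin{proof}
Part (1) follows from $|\xi_s|\geqslant\kappa$ and $|\xi|\leqslant|\xi_s|+|k|s\leqslant(1+s)|\xi_s|$. If $\kappa\neq0$, then $r\geqslant1$, so $\rho=\min_{0\leqslant s\leqslant t}|\xi_s|$. The function $r$ is constant if $k=0$; otherwise it decreases for $t<\eta/k$ and increases afterwards. Thus $\rho=r$ while $r$ decreases, and $\rho$ is constant from then on.
\end{proof}

\section{The linear stability}\label{secL}

We prove Theorem \ref{thmL}. Let $v=\widehat U$, $f=\widehat F$ and $g=\widehat G$. At each frequency $\xi\neq0$, the system \eqref{lin} says that
\begin{equation}\label{mode}
\xi_t\cdot v=0,\qquad\dot v+\nu r^2v+Bv-f\ \text{ is parallel to }\xi_t,\qquad v(0)=\widehat u_\ini .
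\end{equation}
We solve \eqref{mode} and find an energy $E$, with $\frac23|v|^2\leqslant E\leqslant2|v|^2$, such that
\begin{equation}\label{key}
\frac{d}{dt}(\rho^2E)+\nu r^2\rho^2E\leqslant\frac2\nu\big(|f|^2+|g|^2\big).
\end{equation}

\subsection{The frequencies with $\kappa\neq0$}
Write $\eta_t=\eta-kt$. The vectors
\[
n_1=\frac1{\kappa r}\big(-k\eta_t,\ \kappa^2,\ -l\eta_t\big),\qquad n_2=\frac1\kappa\,(l,\ 0,\ -k)
\]
form an orthonormal basis of the plane orthogonal to $\xi_t$, so we look for $v=an_1+bn_2$. Since $n_2$ is constant, $\dot n_1$ is orthogonal to both $n_1$ and $n_2$. From the definition of $B$,
\[
n_1\cdot Bn_1=-\frac{k\eta_t}{r^2}=\frac{\dot r}r,\qquad n_1\cdot Bn_2=\beta\frac lr,\qquad n_2\cdot Bn_1=(1-\beta)\frac lr,\qquad n_2\cdot Bn_2=0 .
\]
Hence \eqref{mode} is equivalent to the uniquely solvable linear system
\begin{equation}\label{ab}
\begin{cases}
\dot a+\nu r^2a+\dfrac{\dot r}r\,a+\beta\,\dfrac lr\,b=n_1\cdot f,\\[2mm]
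\dot b+\nu r^2b-(\beta-1)\dfrac lr\,a=n_2\cdot f .
\end{cases}
\end{equation}
Set $E=|a|^2+\frac{\beta}{\beta-1}|b|^2$. The coupling terms cancel in $\dot E$, and Lemma \ref{lemW}(2) gives
\[
\frac12\dot E+\nu r^2E\leqslant-\frac{\dot r}r|a|^2+\sqrt{2E}\,|f|\leqslant-\frac{\dot\rho}\rho E+\sqrt{2E}\,|f| .
\]
Multiply by $\rho^2$ and use $\rho\leqslant r$:
\begin{equation}\label{chain}
\frac12\frac d{dt}(\rho^2E)+\nu r^2\rho^2E\leqslant r\rho\sqrt{2E}\,|f|\leqslant\frac\nu2r^2\rho^2E+\frac1\nu|f|^2 .
\end{equation}
This proves \eqref{key}.

\subsection{The frequencies with $\kappa=0$}
Here $\xi_t=(0,\eta,0)$, so the component $v^2$ vanishes and $Bv$ is parallel to $\xi_t$. Thus \eqref{mode} reduces to $\dot v^j+\nu r^2v^j=f^j$ for $j=1,3$. Set $E=|v|^2$. The weight $\rho=\max\{1,r\}$ does not depend on $t$. Since $f=i\eta g$, we have $\rho|f|=r\max\{|f|,|g|\}$. So \eqref{chain} holds with $\max\{|f|,|g|\}$ in place of $|f|$, and \eqref{key} follows again.

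\subsection{Summation over the frequencies}
Integrating \eqref{key} in time and using $\rho\leqslant\jb\xi$ at $t=0$, we obtain
\begin{equation}\label{int}
\sup_{t\geqslant0}\rho^2|v|^2+\nu\int_0^\infty r^2\rho^2|v|^2\,dt\lesssim\jb\xi^2|\widehat u_\ini|^2+\frac1\nu\int_0^\infty\big(|f|^2+|g|^2\big)\,dt .
\end{equation}
Multiply by $\jb\xi^{2N}$ and integrate in $\xi$. This gives \eqref{linest} for the field $U$ with $\widehat U=v$, which is real because \eqref{mode} is invariant under $v(\xi)\mapsto\overline{v(-\xi)}$.

It remains to check the regularity. Since $\jb\xi\lesssim(1+t)\rho$, the first term of \eqref{int} and dominated convergence give $U\in C([0,\infty);H^{N+1})$. Since also $\rho\leqslant1+r$, the second term gives $U\in L^2_\loc H^{N+2}$. Finally, differentiating $\xi_t\cdot v=0$ gives $\xi_t\cdot\dot v=kv^2$. The vector in \eqref{mode} that is parallel to $\xi_t$ therefore has length at most $|v|+|Bv|+|f|$, and so $\nabla_LP\in L^2_\loc L^2$. Theorem \ref{thmL} is proved. \qed

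\section{The nonlinear stability}\label{secN}

We prove Theorem \ref{thmN}. Put $N=\sigma-1>\frac32$.

\subsection{The bilinear estimate}
\begin{lem}\label{lemB}
For $U,V\in\cX$, let $F=U\cdot\nabla_LV$ and $G=\overline{(U^2V)}_0$. Then $\overline F_0=\partial_YG$, and
\begin{equation}\label{bil}
\|F\|_{L^2H^N}+\|G\|_{L^2H^N}\lesssim\nu^{-\frac12}\|U\|_\cX\|V\|_\cX .
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla_L\cdot U=0$, we have $F=\partial_X(U^1V)+\partial_Y^L(U^2V)+\partial_Z(U^3V)$. Averaging in $(X,Z)$ gives $\overline F_0=\partial_YG$. Incompressibility also forces $\widehat{U^2}=0$ where $\kappa=0$, while $r\geqslant1$ elsewhere. Hence $\|U^2\|_{H^N}\leqslant\|\nabla_LU\|_{H^N}$. By \eqref{alg},
\[
\|F\|_{L^2H^N}\lesssim\|U\|_{L^\infty H^N}\|\nabla_LV\|_{L^2H^N},\qquad
\|G\|_{L^2H^N}\lesssim\|\nabla_LU\|_{L^2H^N}\|V\|_{L^\infty H^N}.
\]
As $\rho\geqslant1$, this proves \eqref{bil}.
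\end{proof}

\subsection{Existence and the estimates}
For $U\in\cX$, let $\Phi(U)$ be the solution given by Theorem \ref{thmL} with data $u_\ini$ and force $-U\cdot\nabla_LU$. By linearity, \eqref{linest} and \eqref{bil}, there is $C_0=C_0(\sigma)$ such that
\begin{align*}
\|\Phi(U)\|_\cX&\leqslant C_0\varepsilon+C_0\nu^{-1}\|U\|_\cX^2,\\
\|\Phi(U)-\Phi(V)\|_\cX&\leqslant C_0\nu^{-1}\big(\|U\|_\cX+\|V\|_\cX\big)\|U-V\|_\cX .
\end{align*}
Take $\delta=1/(8C_0^2)$. For $\varepsilon<\delta\nu$, the map $\Phi$ sends the ball $\|U\|_\cX\leqslant2C_0\varepsilon$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point gives a global strong solution $u\in C([0,\infty);H^\sigma)$ of \eqref{pert}.

The bound $\|U\|_\cX\leqslant2C_0\varepsilon$ contains both estimates of the theorem. Indeed, \eqref{estneq} follows from $\rho\geqslant1$. Estimate \eqref{est0} follows because $U_0=u_0$ and $\rho\geqslant\jb\xi/\sqrt2$ when $k=0$.

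\subsection{Uniqueness}
Let $U$ and $V$ be strong solutions in the moving frame with the same data, and let $D=U-V$. Then $D$ solves \eqref{lin} with zero data and force $-V\cdot\nabla_LD-D\cdot\nabla_LU$, and all terms of this equation lie in $L^2_\loc L^2$. Pair it with $D$, use $BD\cdot D=D^1D^2$, and integrate by parts:
\[
\frac12\frac d{dt}\|D\|_{L^2}^2+\nu\|\nabla_LD\|_{L^2}^2\leqslant\|D\|_{L^2}^2+\|U\|_{L^\infty}\|D\|_{L^2}\|\nabla_LD\|_{L^2}.
\]
Since $U\in L^2_\loc H^2\subset L^2_\loc L^\infty$, Young's and Gronwall's inequalities give $D=0$. The proof of Theorem \ref{thmN} is complete. \qed

\section{Two complements}\label{secC}

\subsection{Data in $H^1$}
The condition $\sigma>\frac52$ was used only in Lemma \ref{lemB}. It can be relaxed by using $\rho\geqslant\kappa$ as well as $\rho\geqslant1$.

\begin{pro}
Lemma \ref{lemB} holds for every $N\geqslant0$. Consequently, Theorem \ref{thmN} holds for every $\sigma\geqslant1$.
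\end{pro}

\begin{proof}
We claim that, at each time,
\begin{equation}\label{prod}
\|\phi\psi\|_{H^N}\lesssim\|\nabla_L\phi\|_{H^N}\|\rho\psi\|_{H^N}\qquad\text{if }\overline\phi_0=0 .
\end{equation}
Let $A_1=\jb\xi^N|\widehat\phi|$ and $A_2=\jb\xi^N|\widehat\psi|$. By $\jb{\xi+\xi'}\lesssim\jb\xi\jb{\xi'}$ and Young's convolution inequality,
\[
\|\phi\psi\|_{H^N}\lesssim\|A_1*A_2\|_{L^2}\lesssim\|A_1\|_{\ell^{3/2}_{k,l}L^1_\eta}\|A_2\|_{\ell^{6/5}_{k,l}L^2_\eta}.
\]
For $\kappa\neq0$ we have $\int r^{-2}\,d\eta=\pi/\kappa$, so $\|A_1\|_{L^1_\eta}\lesssim\jb\kappa^{-1/2}\|rA_1\|_{L^2_\eta}$. Also $\|A_2\|_{L^2_\eta}\lesssim\jb\kappa^{-1}\|\rho A_2\|_{L^2_\eta}$. Since $\jb\kappa^{-1/2}\in\ell^6_{k,l}$ and $\jb\kappa^{-1}\in\ell^3_{k,l}$, H\"older's inequality gives \eqref{prod}.

Apply \eqref{prod} to the four pairs $(\phi,\psi)$ that make up $F$ and $G$:
\[
(\partial_XV,\,U^1),\qquad(\partial_ZV,\,U^3),\qquad(U^2,\,\partial_Y^LV),\qquad(U^2,\,V).
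\]
For the first two, $\kappa\leqslant\rho$ gives $\|\nabla_L\phi\|_{H^N}\leqslant\|\rho\nabla_LV\|_{H^N}$. For the third, the formula for $n_1$ gives $r|\widehat{U^2}|\leqslant\kappa|\widehat U|$, so $\|\nabla_L\phi\|_{H^N}\leqslant\|\rho U\|_{H^N}$. For the fourth, $\|\nabla_L\phi\|_{H^N}\leqslant\|\rho\nabla_LU\|_{H^N}$. In each case \eqref{norm} controls one factor in $L^\infty_t$ and the other in $L^2_t$, and \eqref{bil} follows.
\end{proof}

\subsection{Linear decay estimates}
The system \eqref{ab} also yields the linear results of \cite[Theorem 1.1]{HSX}. We give the explicit formulas in a form that is valid for both signs of $\beta$. Put
\[
\alpha=\sqrt{\beta(\beta-1)},\qquad\omega_\ini=\partial_zu^1_\ini-\partial_xu^3_\ini,\qquad I_s=\|u^2_\ini\|_{H^{s+2}}+\|\omega_\ini\|_{H^{s+1}}.
\]

\begin{pro}
Let $\nu>0$ and $|\beta|\geqslant2$, and let $U$ be the solution of \eqref{lin} with $F=0$.

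$(1)$ For $s\geqslant0$,
\[
\|U_{\neq}(t)\|_{H^s}\lesssim e^{-\nu t^3/12}I_s,\qquad\|U^2_{\neq}(t)\|_{H^s}\lesssim\jb t^{-1}e^{-\nu t^3/12}I_{s+1}.
\]

$(2)$ We have $\overline u_0(t)=e^{\nu t\partial_y^2}\overline u_{0,\ini}$ and $\overline u_0^2=0$. For $k=0$ and $l\neq0$, with $h=\alpha|l|/|\xi|$,
\begin{align*}
\widehat u^1&=e^{-\nu t|\xi|^2}\Big(\cos(ht)\,\widehat u^1_\ini+\frac{\beta-1}h\sin(ht)\,\widehat u^2_\ini\Big),\\
\widehat u^2&=e^{-\nu t|\xi|^2}\Big(\cos(ht)\,\widehat u^2_\ini-\frac h{\beta-1}\sin(ht)\,\widehat u^1_\ini\Big),\qquad\widehat u^3=-\frac\eta l\,\widehat u^2 .
\end{align*}

$(3)$ With $m_2=4$ and $m_1=m_3=5$,
\[
\|\widetilde u_0^j(t)\|_{L^\infty}\lesssim e^{-\nu t}(\alpha t)^{-\frac13}\big(\|\widetilde u^1_{0,\ini}\|_{W^{4,1}}+\|\widetilde u^2_{0,\ini}\|_{W^{m_j,1}}\big),\qquad j=1,2,3.
\]
\end{pro}

\begin{proof}
(1) Let $k\neq0$. The first inequality in \eqref{chain}, with $f=0$, and the bound $\int_0^tr^2\geqslant t^3/12$ give
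\[
\rho|v|\lesssim e^{-\nu t^3/12}|\xi|\,|v(0)|\leqslant e^{-\nu t^3/12}\big(|\xi|^2|\widehat u^2_\ini|+|\xi|\,|\widehat\omega_\ini|\big).
\]
Here we used $\kappa a(0)=|\xi|\widehat u^2_\ini$ and $i\kappa b(0)=\widehat\omega_\ini$. The first estimate follows. For the second, note that the component $v^2=\kappa a/r$ is bounded by $\rho|v|/r$, and that $\jb t\lesssim\jb\xi\,r$.

(2) The average $\overline u_0$ was treated in Section 3.2. For $k=0$ and $l\neq0$, the system \eqref{ab} reads
\[
(\partial_t+\nu|\xi|^2)v^1=(\beta-1)v^2,\qquad(\partial_t+\nu|\xi|^2)v^2=-\frac{h^2}{\beta-1}\,v^1 .
\]
Its solution is the one stated, and incompressibility gives the third component.

(3) Let $\zeta=\eta/|l|$. Then $h=\alpha\jb\zeta^{-1}$ and $\jb\zeta=\jb\zeta^{-1}+\zeta\jb\zeta^{-1}\eta/|l|$. By (2), the Fourier transform of $\widetilde u_0^j$ is a finite sum of terms
\[
c_l\,e^{-\nu t|\xi|^2\pm iht}\mu(\zeta)\,\widehat\phi,\qquad|c_l|\lesssim1,\qquad\mu\in\{1,\ \jb\zeta^{-1},\ \zeta\jb\zeta^{-1}\}.
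\]
Here $\phi$ is $\widetilde u^1_{0,\ini}$, $\widetilde u^2_{0,\ini}$ or $\partial_y\widetilde u^2_{0,\ini}$, and the last choice does not occur for $j=2$. The operator $e^{\nu t\partial_y^2}$ is a contraction on $L^\infty$, and $\widehat\phi=l^{-4}\jb\zeta^{-4}\widehat{\Delta^2\phi}$. Each term therefore contributes at most a constant times
\[
e^{-\nu t}\|\Delta^2\phi\|_{L^1}\sum_{l\neq0}|l|^{-3}\,\sup_{y\in\R}\Big|\int_\R e^{i\varphi(\zeta)}\mu(\zeta)\jb\zeta^{-4}\,d\zeta\Big|,\qquad\varphi(\zeta)=y\zeta\pm\alpha t\jb\zeta^{-1}.
\]
We must bound the integral by $C(\alpha t)^{-1/3}$, and we may assume $\alpha t\geqslant1$.

Van der Corput's lemma \cite[Chapter VIII, \S1]{Stein} states that if $\varphi$ is real and smooth, $n\geqslant2$, and $|\varphi^{(n)}|\geqslant\lambda>0$ on an interval $J$, then $|\int_Je^{i\varphi}|\leqslant C_n\lambda^{-1/n}$. In our case
\[
\varphi''=\pm\alpha t\,(2\zeta^2-1)\jb\zeta^{-5},\qquad\varphi'''=\pm3\alpha t\,\zeta(3-2\zeta^2)\jb\zeta^{-7}.
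\]
Thus $|\varphi'''|\gtrsim\alpha t$ for $\frac12\leqslant|\zeta|\leqslant1$, and $|\varphi''|\gtrsim\alpha t\jb\zeta^{-3}$ elsewhere. It follows that $|\int_0^Re^{i\varphi}|\lesssim(\alpha t)^{-1/3}\jb R^{3/2}$ for every $R\in\R$. The derivative of $\mu(\zeta)\jb\zeta^{-4}$ is $O(\jb\zeta^{-5})$, so one integration by parts finishes the proof.
\end{proof}

\end{document}
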